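\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\pgph}{\par\medskip\noindent\refstepcounter{theorem}\textbf{\thetheorem}\ \ }
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Cati}{\mathbf{Cat}_\infty}
\newcommand{\Spc}{\mathbf{Spc}}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\FF}{\mathbb F}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\algs}[1]{#1\textnormal{-Alg}_s}
\newcommand{\rel}[1]{#1\textnormal{-Rel}}
\newcommand{\fm}[1]{\langle #1\rangle}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Cell}{Cell}
\DeclareMathOperator{\Cls}{Cls}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\diag}{diag}
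\DeclareMathOperator{\Br}{Bar}

\title{Homotopy coherent algebras for 2-monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a coherence theorem for structured $\infty$-categories. Let $T$ be a
strongly finitary 2-monad on a power of $\Cat$ whose underlying 2-functor is
familial; nothing is assumed about its multiplication. Then strict $T$-algebras
equipped with weak equivalences have the same homotopy theory as $T$-algebras
in $\infty$-categories, and strict $T$-algebras up to Thomason equivalence have
the same homotopy theory as $T$-algebras in spaces. Both statements hold for
every strongly finitary $T$ once the equations which permute, repeat, or discard
variables are relaxed to arrows. As a consequence, the algebras for any
simplicial algebraic theory are modelled by the strict algebras for a 2-monad.
\end{abstract}

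\section{Introduction}

\pgph
A coherence theorem for a 2-monad $T$ says that weak $T$-algebras can be
replaced by strict ones. Lack \cite{Lack} placed this question, and much of the
two-dimensional monad theory of \cite{BKP}, within homotopy theory: the
pseudoalgebras for $T$ are the algebras for a cofibrant replacement of $T$, and
coherence says that a certain Quillen adjunction is an equivalence. It can fail
\cite{Shulman}, but it holds for the strongly finitary 2-monads on $\Cat$, whose
operations have the form $A^n\to A$ \cite{Power,codescent}. In these results
categories are considered up to equivalence, so the homotopy theory involved
stops at dimension two.

\pgph
Categories can carry much more homotopy theory than this. Through their nerves
they model all spaces \cite{Thomason-Cat}, and when equipped with weak
equivalences they model all $\infty$-categories \cite{BK}. A strongly finitary
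2-monad has algebras in spaces and in $\infty$-categories, whose laws hold up to
homotopies of every dimension. There is therefore a second coherence problem.
{\em Is every such algebra the localization of a strict $T$-algebra, and is the
strict algebra unique in the homotopical sense?} The answer is not always yes.
A group in $\Cat$ is a groupoid, and so cannot model a loop space with
non-trivial $\pi_2$.

\pgph
The main positive answers in the literature concern operads. Thomason
\cite{Thomason-SMC} showed that symmetric monoidal categories model all
connective spectra, and Mandell \cite{Mandell} refined this to $E_\infty$-spaces.
Fiedorowicz, Stelzer, and Vogt \cite{FSV} proved the corresponding result for
every $\Sigma$-free operad in $\Cat$. For $\infty$-categories in place of spaces,
Arakawa \cite{Arakawa} has treated the monoidal and the symmetric monoidal cases.
In an operadic law each variable occurs exactly once on each side. Distributive
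laws are not of this form, and nor are the laws of substitution which define
algebraic theories themselves.

\pgph
Our main result, Theorem~\ref{thm:main}, answers the question positively for all
{\em familial} 2-monads, both for $\infty$-categories and for spaces, in the form
of an equivalence of homotopy theories. Roughly, $T$ is familial if an object of
$TC$ amounts to a shape whose places are filled by objects of $C$. This is a
condition on the underlying 2-functor alone, and is needed only up to
equivalence; the multiplication may copy and delete places. The theorem covers
all $\Sigma$-free coloured operads in $\Cat$, including those with non-invertible
structure maps, and all equational theories which have a complete left-linear
rewriting system.

\pgph
For an arbitrary strongly finitary $T$ we locate the obstruction. There is a
canonical 2-monad $T^\natural$ whose algebras have all the operations of $T$,
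composing strictly, but in which each equation expressing a change of variables
has become an arrow. Theorem~\ref{thm:all} says that the strict
$T^\natural$-algebras in which these arrows are weak equivalences model all
$T$-algebras in $\infty$-categories, with no further hypothesis on $T$.

Following \cite{Lack}, we also regard 2-monads as algebras for a 2-monad. That
2-monad is familial, although it is not operadic. We deduce in
Theorem~\ref{thm:theories} that strongly finitary 2-monads model all simplicial
algebraic theories, and that the algebras for any such theory are modelled by the
strict algebras for a 2-monad. Loop spaces and simplicial commutative rings are
examples.

\pgph
Sections~\ref{sect:algebras} and~\ref{sect:familial} set out the definitions.
The central construction is in Section~\ref{sect:cells}. By a theorem of Joyal,
a simplicial set is a localization of its category of simplices. That category
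inherits no algebraic structure in general, but we enlarge it to a category of
``cells'' which is a {\em lax} algebra. Lax algebras can be made strict at the
cost of an adjunction, and an adjunction of this kind disappears on localization.
The strictification goes back to Street \cite{Street} and Lack \cite{codescent};
we prove the version we need in Section~\ref{sect:lax}. A monadicity argument in
Section~\ref{sect:main} completes the proof, and Section~\ref{sect:all} treats
arbitrary 2-monads.

\section{Algebras in $\infty$-categories}\label{sect:algebras}

\pgph
Fix a set $I$ of sorts. Categories, simplicial sets, and so on are $I$-indexed
families whenever they carry algebraic structure, and constructions are performed
sort by sort. Let $\FF$ be the category of finite sequences of sorts and
sort-preserving functions between their index sets. For $n\in\FF$ we write $X^n$
for the corresponding finite product of components of $X$.

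An endo-2-functor $T$ of $\Cat^I$ is {\em strongly finitary} \cite{KL} if the
canonical map
$$\int^{n\in\FF}T(n)\times C^n\longrightarrow TC$$
is invertible for all $C$. {\em All our 2-monads are strongly finitary.} Such a
2-monad $(T,\eta,\mu)$ is the same thing as a clone in $\Cat$: it is given by the
categories $T(n)$ of operations, the variables in $T(n)$, and the substitution
functors $T(n)\times T(m)^n\to T(m)$. We write $\algs T$ for the category of
strict algebras and strict morphisms. Localizations are $\infty$-categorical
unless we call them ordinary.

\pgph
The nerves $NT(n)$ form a simplicial algebraic theory, whose monad on $\SSet^I$ is
$$\tilde TY=\int^{n}NT(n)\times Y^n,\qquad (\tilde TY)_k=N_kT(Y_k).$$
We call its algebras {\em simplicial $T$-algebras}. The nerve and its left
adjoint $\Ho:\SSet\to\Cat$ preserve finite products. So the nerve of a strict
algebra is a simplicial algebra, and $\Ho Y$ is a strict algebra for each
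simplicial algebra $Y$. A {\em bisimplicial $T$-algebra} $X$ is a simplicial
object $l\mapsto X_{\bullet,l}$ in simplicial $T$-algebras.

\pgph\label{pgph:facts}
We use three known facts about presentations of $\infty$-categories.
\begin{enumerate}[(a)]
\item Regard a bisimplicial set $X$ as the simplicial space
$k\mapsto X_{k,\bullet}$, and let $\|X\|\in\Cati$ be its reflection into complete
Segal spaces. The reflection preserves colimits and finite products
\cite{Rezk-CSS}, and $\|X\|$ is the colimit of the $\infty$-categories presented by
the simplicial sets $X_{\bullet,l}$ \cite{JT}. Computing this colimit as a
geometric realization of marked simplicial sets gives
$\|X\|\simeq(\diag X)[E_X^{-1}]$, naturally in $X$, where $E_X$ is the image of
$X_{0,1}\to X_{1,1}$.

\item Let $W$ be a subcategory of a category $A$ containing the identities. The
classification diagram $\Cls(A,W)$ consists in bidegree $(k,l)$ of the functors
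$[k]\times[l]\to A$ sending the arrows in the direction of $[l]$ into $W$. The
inclusion of $NA=\Cls(A,W)_{\bullet,0}$ exhibits $\|\Cls(A,W)\|$ as $A[W^{-1}]$
\cite{MG,AC}. Hence restriction along $[k]\to[k]\times[k]$ is a natural map
$\delta:\diag\Cls(A,W)\to NA$ which induces an equivalence
$\|\Cls(A,W)\|\simeq A[W^{-1}]$.

\item For a simplicial set $Y$, the last vertex map $\lambda:N(\Delta/Y)\to Y$ is
a localization at the maps of simplices which preserve the last vertex. In
particular it is final. This is Joyal's theorem \cite[Theorem~1.3]{Stevenson}.
\end{enumerate}

\pgph
Apply $\tilde T$ to each $X_{\bullet,l}$. In bidegree $(k,l)$ the defining coend
is a colimit of sets over the filtered category $\FF/X_{k,l}$, so it is also a
homotopy coend. Thus $\tilde T$ preserves levelwise equivalences of simplicial
spaces, and by (a) we have $\|\tilde TX\|\simeq T_\infty\|X\|$, where
\begin{equation}\label{eq:coend}
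T_\infty C=\int^n T(n)\times C^n
\end{equation}
is now a coend in $\Cati^I$. So $\tilde T$ induces a monad $T_\infty$ on
$\Cati^I$. A {\em $T$-algebra in $\infty$-categories} is an algebra for this
monad, and we write $\Alg_T(\Cati)$ for the $\infty$-category of these. Since
$T_\infty$ preserves sifted colimits, the forgetful functor
$U:\Alg_T(\Cati)\to\Cati^I$ creates them.

\begin{proposition}\label{prop:bisimplicial}
$\Alg_T(\Cati)$ is the localization of the category of bisimplicial $T$-algebras
at the maps inverted by $\|-\|$.
\end{proposition}

\begin{proof}
Simplicial $T$-algebras form a finitary variety with sorts $I\times\mathbb N$.
The simplicial objects in this variety carry Quillen's model structure, whose weak
equivalences are the levelwise ones. By the rigidification theorem of Badzioch and
Bergner \cite{Badzioch,Bergner}, in the form \cite[5.5.9.3]{HTT}, the localization
$\mathcal P$ of this model category is the $\infty$-category of product-preserving
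functors from the theory of the variety to spaces. The forgetful functor from
$\mathcal P$ to simplicial spaces is therefore conservative and preserves sifted
colimits. Its left adjoint is induced by $\tilde T$, so it is monadic with monad
$\tilde T$.

The reflection $\|-\|$ is compatible with the action on simplicial spaces of the
endofunctors which preserve $\|-\|$-equivalences, and $\tilde T$ is one of these.
By \cite[2.2.1.9]{HA}, applied to this action, the reflection lifts to a
reflection of $\mathcal P$ onto the algebras which are complete Segal spaces, and
these are the $T_\infty$-algebras. The lifted reflection inverts exactly the
underlying $\|-\|$-equivalences.
\end{proof}

\pgph\label{pgph:spaces}
The $\infty$-category $\Alg_T(\Spc)$ of {\em $T$-algebras in spaces} is the
localization of the simplicial $T$-algebras at the weak homotopy equivalences.
These are the weak equivalences of a combinatorial simplicial model structure
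\cite{Rezk-proper}, in which geometric realization is given by the diagonal. So
the forgetful functor $U$ to $\Spc^I$ is conservative and preserves geometric
realizations. Its left adjoint is induced by $\tilde T$, and the resulting monad
is given by the coend \eqref{eq:coend} formed in spaces.

\pgph
A {\em relative $T$-algebra} is a strict algebra $A$ with a subcategory $W$ of
weak equivalences, containing the identities, such that each operation
$t:A^n\to A$ sends $W^n$ into $W$. A morphism is a strict morphism preserving weak
equivalences, and it is a {\em Dwyer--Kan equivalence} if it induces an
equivalence of localizations.

Call $W$ saturated if it contains every arrow inverted in the ordinary
localization. Ordinary localization commutes with finite products, so the
saturation of a relative algebra is a relative algebra, and the identity functor
into it is a natural Dwyer--Kan equivalence. The homotopy theory is thus unchanged
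if we require $W$ to be saturated. We do so, and write $\rel T$ for the resulting
category.

If $(A,W)$ is a relative algebra then $\Cls(A,W)$ is a bisimplicial algebra: a
functor $[k]\to T(n)$ acts pointwise on $n$-tuples of functors $[k]\times[l]\to A$.
This makes $A[W^{-1}]$ into a $T$-algebra in $\infty$-categories. Finally, a
morphism in $\algs T$ is a {\em Thomason equivalence} if its nerve is a weak
homotopy equivalence.

\section{Familial 2-monads}\label{sect:familial}

\pgph
Let $B\in\Cat^I$ be equipped with a functor $b\mapsto|b|$ from each component to
$\FF$. We think of $b$ as a shape and of $|b|$ as its set of places. Let
$\Fam_BC$ have as objects the expressions $b\fm{c_j}_{j\in|b|}$ with
$(c_j)\in C^{|b|}$. A morphism $b\fm{c_j}\to b'\fm{c'_j}$ consists of
$v:b\to b'$ and arrows $\gamma_j:c_j\to c'_{vj}$. This is the Grothendieck
construction of $b\mapsto C^{|b|}$, so that
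$\Fam_BC\cong\int^b(B/b)\times C^{|b|}$ and $\Fam_B$ is strongly finitary.

We call a 2-monad {\em familial} if its underlying 2-functor is equivalent to some
$\Fam_B$ in the 2-category of endo-2-functors, 2-natural transformations, and
modifications. The word is borrowed from \cite{Weber}, where the arities are more
general and the description holds up to isomorphism.

It is enough to have a 2-natural $e:T\to\Fam_B$ whose components are equivalences.
Indeed, choose $t_b\in T(|b|)$ and an isomorphism $et_b\cong b\fm{j}_{j\in|b|}$ for
each $b$. Send $b\fm{c_j}$ to $t_b(c_j)$, and define the effect on morphisms by
the full faithfulness of $e$. This gives a 2-natural inverse equivalence.

\begin{example}
If $P$ is a $\Sigma$-free operad in $\Cat$, its 2-monad has underlying 2-functor
$\Fam_B$ with $B=\sum_nP(n)/\Sigma_n$, and similarly for coloured operads. This
includes the 2-monads for braided, symmetric, iterated, and skew monoidal
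categories, for categories with a monad, and for adjunctions.
\end{example}

\begin{example}
Suppose an equational theory is presented by a terminating confluent rewriting
system in which no left hand side repeats a variable. Whether a term is normal
then depends only on its shape, and not on which of its variables coincide. So the
2-monad for models of the theory in $\Cat$ is familial, with $B$ the discrete
category of normal shapes. An instance is the theory of two monoid structures
satisfying $(x+y)z=xz+yz$ and $0z=0$.
\end{example}

\begin{example}
In a free symmetric rig category the isomorphic objects $x(y+z)$ and $xy+xz$ have
different numbers of places. It is only up to equivalence that the coherence
theorem of \cite{Laplaza,Kelly-lax} describes this category by formal sums of
formal products. This is why our definition allows equivalences.
\end{example}

\pgph\label{pgph:club}
Any 2-monad $T$ has a canonical familial cover, which is a club over finite sets
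in the sense of Kelly \cite{Kelly-clubs}. Let $B_T$ have as objects the pairs
$b=(n,t)$ with $t\in T(n)$, and put $|b|=n$. A morphism $(n,t)\to(n',t')$ consists
of $f:n\to n'$ and an arrow $T(f)t\to t'$. Put $T^\natural=\Fam_{B_T}$.

For $b=(n,t)$ and a family $b^j=(n_j,t_j)$ indexed by $j\in n$, let
$b\circ(b^j)$ be the operation of arity $\sum_jn_j$ obtained by substituting the
$t_j$, in disjoint variables, into $t$. This is functorial for morphisms
$b\to b'$ over $f$ together with morphisms $b^j\to b'^{fj}$ over $f_j$: the
underlying function is $(j,l)\mapsto(fj,f_jl)$, and the arrow is obtained by
substituting the given arrows. It is associative and unital because substitution
in $T$ is. So $T^\natural$ is a 2-monad, with unit $c\mapsto1\fm c$ and
multiplication
$$b\fm{b^j\fm{c_{jl}}_l}_j\longmapsto\bigl(b\circ(b^j)\bigr)\fm{c_{jl}}_{j,l}.$$
Evaluation $(n,t)\fm{c_j}\mapsto t(c_j)$ is a strict morphism of 2-monads
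$q:T^\natural\to T$.

In a strict $T^\natural$-algebra each $t\in T(n)$ acts as a functor $A^n\to A$, and
each $f:n\to m$ gives a natural {\em reindexing map}
\begin{equation}\label{eq:reindex}
t(x_{fj})_{j\in n}\longrightarrow(T(f)t)(x_j)_{j\in m}.
\end{equation}
In a $T$-algebra these maps are identities.

\begin{proposition}\label{prop:adjoint}
If $T$ is familial then $q:T^\natural\to T$ has a left adjoint $g$ with invertible
unit, in the 2-category of endo-2-functors.
\end{proposition}

\begin{proof}
The 2-functor $T^\natural$ depends only on the underlying 2-functor of $T$. It does
so 2-functorially, and $q$ is 2-natural in $T$. So we may suppose that $T=\Fam_B$.
An object of $T^\natural C$ is then given by $b\in B$, a function $x:|b|\to n$,
and $c\in C^n$, and $q$ sends it to $b\fm{c_{xj}}$. Put
$g(b\fm{c_j})=(b,1_{|b|},c)$. Then $qg=1$. The function $x$ defines a natural map
$(b,1,cx)\to(b,x,c)$, which is sent to an identity by $q$ and is an identity on the
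image of $g$. It is the counit of the required adjunction.
\end{proof}

\pgph
For $G:J\op\to\SSet$, let $\Br G$ be the simplicial set over $NJ$ whose
$k$-simplices are the chains $j_0\to\dots\to j_k$ together with a $k$-simplex of
$G(j_k)$. If $T=\Fam_B$, then $\tilde TY$ is $\Br$ of the functor
$b\mapsto Y^{|b|}$.

\begin{lemma}\label{lemma:bar}
If $G\to G'$ is pointwise right anodyne, then $\Br G\to\Br G'$ is right anodyne.
\end{lemma}

\begin{proof}
Filter by the skeleta of $NJ$. Each non-degenerate $j_0\to\dots\to j_k$
contributes a pushout of
$$\Delta^k\times G(j_k)\ \cup\ \partial\Delta^k\times G'(j_k)
\longrightarrow\Delta^k\times G'(j_k),$$
which is right anodyne by the dual of \cite[2.1.2.7]{HTT}.
\end{proof}

\begin{proposition}\label{prop:free}
If $T$ is familial, the canonical map $\tilde TNC\to NTC$ is a categorical
equivalence for every $C\in\Cat^I$.
\end{proposition}

\begin{proof}
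The map is natural in the 2-functor $T$. An invertible modification induces a
homotopy parametrized by the nerve of the free-living isomorphism, so an
equivalence of 2-functors induces categorical equivalences on both sides. We may
thus suppose that $T=\Fam_B$.

Both sides then lie over $NB$. The pullback of the map along a simplex
$b_0\to\dots\to b_k$ is the comparison from the mapping simplex of
$C^{|b_0|}\leftarrow\dots\leftarrow C^{|b_k|}$ to the corresponding cartesian
fibration over $\Delta^k$. This is a categorical equivalence by
\cite[3.2.2.7]{HTT}. Pullback preserves colimits and monomorphisms, so the result
follows by induction on skeleta and the gluing lemma.
\end{proof}

\section{Lax algebras}\label{sect:lax}

\pgph
A {\em lax $T$-algebra} is a functor $a:TA\to A$ with transformations
$\alpha:a.Ta\to a.\mu$ and $\iota:1\to a.\eta$ satisfying
$$\alpha T\mu\circ aT\alpha=\alpha\mu_T\circ\alpha T^2a,\qquad
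\alpha\eta_T\circ\iota a=1,\qquad \alpha T\eta\circ aT\iota=1 .$$
A strict morphism commutes with $a$, $\alpha$, and $\iota$. A {\em pseudomorphism}
to a strict algebra $(H,h)$ is a functor $f:A\to H$ with an invertible
$\bar f:fa\to h.Tf$ satisfying
$$\bar f\eta\circ f\iota=1,\qquad \bar f\mu\circ f\alpha=hT\bar f\circ\bar fTa .$$
Reversing the transformations gives {\em colax} algebras. Since
$C\mapsto T(C\op)\op$ is again strongly finitary, the next proposition applies
equally to these.

\begin{proposition}\label{prop:strictify}
Let $f:A\to H$ be a pseudomorphism from a lax $T$-algebra to a strict one. There
is a factorization $f=f'p$ into a functor $p:A\to A'$ and a strict morphism
$f':A'\to H$ of strict algebras, with the following property. If $W$ is the class
of arrows of $H$ inverted by some functor, then $p$ induces an equivalence between
the localizations of $A$ and $A'$ at the inverse images of $W$. The factorization
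is functorial for pairs of strict morphisms commuting with $(f,\bar f)$.
\end{proposition}

\begin{proof}
We construct $A'$ as a codescent object. To obtain strict simplicial identities
we pass to a comma category, as in the theory of Burroni's $T$-categories
\cite{Burroni}.

Let $Z$ be the comma category of triples $(x,\chi:x\to a\tau,\tau)$, with
projections $u:Z\to A$ and $v:Z\to TA$. Define $e:A\to Z$ by
$ex=(x,\iota_x,\eta x)$, and put
$$\rho=\alpha Tv\circ aT\chi:\ a.Tu\longrightarrow a.\mu.Tv .$$
Let $Z_2$ be the category of pairs $(z,\zeta)\in Z\times TZ$ with
$vz=Tu(\zeta)$, with projections $\pi$ and $\pi'$. Define $m:Z_2\to Z$ by
$m(z,\zeta)=(uz,\ \rho_\zeta\circ\chi_z,\ \mu Tv(\zeta))$. The free algebras $TA$,
$TZ$, $TZ_2$ form a 2-truncated simplicial object in $\algs T$, given on generators
by
\begin{gather*}
d_0z=vz,\qquad d_1z=\eta uz,\qquad s_0x=\eta ex,\\
d_0(z,\zeta)=\zeta,\qquad d_1(z,\zeta)=\eta m(z,\zeta),\qquad d_2(z,\zeta)=\eta z,\\
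s_0z=\eta(euz,\eta z),\qquad s_1z=\eta(z,Te(vz)).
\end{gather*}
The identities $d_1s_0=1=d_1s_1$ on $TZ$ follow from the two unit axioms, and the
others follow from the monad laws.

Let $A'$ be the lax codescent object of this diagram. It is the universal
$k:TA\to A'$ with a transformation $\xi:kd_1\to kd_0$ satisfying $\xi s_0=1$ and
$\xi d_1=\xi d_0\circ\xi d_2$. Such colimits commute with finite products in $\Cat$
\cite[Proposition~3]{Bourke}, so $T$ preserves them. Thus $A'$ has this universal
property both among categories and among strict algebras. Put $p=k\eta$.

The transformation $\bar fv\circ f\chi$ on $Z$ extends to an algebra
transformation $h.Tf.d_1\to h.Tf.d_0$ on $TZ$. The two codescent equations may be
checked on generators, where they follow from the two axioms for $\bar f$ and its
naturality. This gives a strict $f':A'\to H$ with $f'k=h.Tf$, and so $f'p=f$.

Next, $(a,\rho)$ satisfies the codescent equations in $\Cat^I$. We have
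$\rho s_0=\alpha T\eta\circ aT\iota=1$. The associativity axiom and then the
naturality of $\alpha$ give
\begin{align*}
\rho d_1&=(\alpha T\mu\circ aT\alpha)T^2vT\pi'\circ aTaT^2\chi T\pi'\circ aT\chi T\pi\\
&=(\alpha\mu_T\circ\alpha T^2a)T^2vT\pi'\circ aTaT^2\chi T\pi'\circ aT\chi T\pi\\
&=(\alpha\mu_TT^2v\circ a\mu T^2\chi)T\pi'\circ\alpha T^2uT\pi'\circ aT\chi T\pi
\ =\ \rho d_0\circ\rho d_2 .
\end{align*}
So there is a functor $r:A'\to A$ with $rk=a$ and $r\xi=\rho$, and $\iota$ is a
transformation $1\to rp$.

The objects of $A'$ are those of $TA$. For such an object $\tau$ put
$j\tau=(a\tau,1,\tau)\in Z$, and let $\varepsilon_\tau:pr\tau\to\tau$ be
$\xi_{\eta j\tau}$. This is natural for the arrows coming from $TA$. For
$\zeta\in TZ$ we have
$$\xi_\zeta\circ\varepsilon_{d_1\zeta}
=\xi_{\eta(ad_1\zeta,\,\rho_\zeta,\,d_0\zeta)}
=\varepsilon_{d_0\zeta}\circ p(\rho_\zeta).$$
The first equality is the codescent equation at $\eta(jd_1\zeta,\zeta)$. The second
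is the naturality of $\xi$ for the arrow
$(\rho_\zeta,1):(ad_1\zeta,\rho_\zeta,d_0\zeta)\to jd_0\zeta$ of $Z$. These two
kinds of arrow generate $A'$, so $\varepsilon:pr\to1$ is natural.

Finally, $f\iota$ and $f'\varepsilon_\tau=\bar f_\tau$ are invertible. In
particular $fr\cong f'$. So $p$ and $r$ preserve the inverse images of $W$, and the
components of $\iota$ and $\varepsilon$ lie in these inverse images. Hence $p$ and
$r$ induce inverse equivalences of localizations.
\end{proof}

\section{The category of cells}\label{sect:cells}

\pgph
In this section $T$ is any 2-monad, $B=B_T$, and $Y$ is a simplicial $T$-algebra,
hence a simplicial $T^\natural$-algebra. A {\em cell} of $Y$ is a simplicial set
$K$ with a right anodyne map $\top:\Delta^0\to K$ and a map $y$ from $K$ to one of
the components of $Y$. A morphism of cells is a map over $Y$; it need not preserve
$\top$.

To make the resulting category $\Cell Y$ small, we require the simplices of $K$ to
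belong to a fixed set, independent of $Y$. We take this set to contain the
simplices of each $\Delta^n$ and the arrows of $B$, and to be closed under the
formation of finite sequences. Taking $\top$ to be the last vertex makes
$\Delta/Y$ a full subcategory of $\Cell Y$.

Since $\top:\Delta^0\to K$ is final, $\top$ is a terminal object of $\Ho K$. There
is therefore a functor $\ell:\Cell Y\to\Ho Y$ sending $K$ to $y\top$, and sending
$w:K\to K'$ to the image of the unique arrow $w\top\to\top'$. On $\Delta/Y$ it is
the functor induced by $\lambda$.

\begin{proposition}\label{prop:cells}
$\Cell Y$ is a lax $T^\natural$-algebra and $\ell$ is a strict morphism. A morphism
$Y\to Y'$ induces a strict morphism $\Cell Y\to\Cell Y'$.
\end{proposition}

\begin{proof}
Let $\tau=b\fm{K_j}$ be an object of $T^\natural\Cell Y$. Define $a\tau$ to be
$\Br$ of the functor $(B/b)\op\to\SSet$ which sends $u:b'\to b$ to
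$\prod_{l\in|b'|}K_{ul}$. A $k$-simplex of $a\tau$ thus consists of
\begin{equation}\label{eq:simplex}
b_0\to\dots\to b_k\xrightarrow{\ u\ }b\quad\text{in }B,\qquad
x_l\in(K_{ul})_k\quad(l\in|b_k|).
\end{equation}
Forgetting $u$ and mapping the $x_l$ to $Y$ gives a simplex of
$\widetilde{T^\natural}Y$. Composing with the action gives a map $a\tau\to Y$.
The vertices $\top$ of the $K_j$ induce a map $N(B/b)\to a\tau$, which is right
anodyne by Lemma~\ref{lemma:bar}, since finite products of right anodyne maps are
right anodyne. The inclusion of the terminal object $1_b$ in $N(B/b)$ is also right
anodyne. So $a\tau$ is a cell. A morphism $(v,\gamma_j)$ acts on
\eqref{eq:simplex} by replacing $u$ with $vu$ and $x_l$ with $\gamma_{ul}x_l$. This
defines the functor $a$.

Define $\iota:K\to a(1\fm K)$ by sending $x$ to the identity chain labelled by $x$.
To define $\alpha$, let $\tau_j=b^j\fm{K_{ji}}_i$ for $j\in|b|$. A $k$-simplex of
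$a(b\fm{a\tau_j})$ consists of a chain $b_0\to\dots\to b_k\to b$ as above, a chain
$b^l_0\to\dots\to b^l_k\to b^{ul}$ for each $l\in|b_k|$, and labels on the places
of the $b^l_k$. Write $u_i:b_i\to b_k$ for the composite. Substitution produces the
chain
$$b_0\circ(b_0^{u_0l})_{l\in|b_0|}\to\dots\to b_k\circ(b_k^{l})_{l\in|b_k|}
\to b\circ(b^j)_{j\in|b|}.$$
The places of $b_k\circ(b^l_k)$ are those of all the $b^l_k$, so the given labels
make this a $k$-simplex of $a\mu(b\fm{\tau_j})$. We take it as the value of
$\alpha$.

If the last arrow is omitted, this formula is the multiplication of
$\widetilde{T^\natural}$. So $\alpha$ is a simplicial map, and $\alpha$ and $\iota$
are maps over $Y$ by the algebra laws of $Y$. They are natural because substitution
is functorial. Neither map changes the labels, so the three axioms for a lax
algebra are the associativity and unit laws of substitution, applied to chains.
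The simplicial set $a\tau$ and the maps $\alpha$ and $\iota$ do not depend on the
maps $K_j\to Y$, which gives the last assertion.

Clearly $\ell a(b\fm{K_j})=b(\ell K_j)$. Since $\alpha$ and $\iota$ preserve $\top$,
they are sent by $\ell$ to identities. It remains to compare the two actions on
morphisms of $T^\natural\Cell Y$. Each of these is a composite of morphisms of the
forms $(1,\gamma_j)$ and $(v,1)$.

For $(1,\gamma_j):b\fm{K_j}\to b\fm{K'_j}$, the identity chains form a copy of
$\prod_jK'_j$ in $a(b\fm{K'_j})$. It contains both $(\gamma_j\top)_j$ and $\top$,
and it maps to $Y$ by the operation $b$. So $\ell a(1,\gamma_j)=b(\ell\gamma_j)$.
For $(v,1):b\fm{K_{vj}}\to b'\fm{K_j}$, the image of $\top$ is joined to $\top$ by
the edge with chain $b\to b'=b'$ and with all labels degenerate at $\top$. This
edge maps to the component of $v$ at the family $(\ell K_j)$, as required.
\end{proof}

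\pgph
Let $E$ be a set of edges of $Y$, and let $W_E$ be the class of arrows of $\Ho Y$
which become invertible in the ordinary localization at $E$. We also write $W_E$
for its inverse image in any category over $\Ho Y$.

\begin{lemma}\label{lemma:cells}
The last vertex map and the inclusion induce equivalences
$$Y[E^{-1}]\longleftarrow(\Delta/Y)[W_E^{-1}]\longrightarrow(\Cell Y)[W_E^{-1}].$$
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be an $\infty$-category. By \ref{pgph:facts}(c), a functor
$\Delta/Y\to\mathcal Z$ inverting $W_E$ has the form $G\lambda$ for an essentially
unique $G:Y\to\mathcal Z$. Every edge of $Y$ is the image under $\lambda$ of an
arrow, so $G\lambda$ inverts $W_E$ if and only if $G$ inverts $E$. This gives the
first equivalence.

Fix such a $G$. The left Kan extension of $G\lambda$ at a cell $K$ is a colimit
over $\Delta/K$. Both $N(\Delta/K)\to K$ and $\top:\Delta^0\to K$ are final. So this
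colimit exists, and a cocone is a colimit just when its leg at the 0-simplex $\top$
is invertible. Thus an extension $G'$ of $G\lambda$ to $\Cell Y$ is a left Kan
extension if and only if it inverts all the maps $\top:\Delta^0\to K$.

These maps lie in $W_E$. Conversely, suppose that $G'$ inverts them. For an edge
$e:x\to x'$ of $K$, factorizing both vertices through $e:\Delta^1\to K$ shows that
$G'(x)=G'(x')\circ G(ye)$ in $\Ho\mathcal Z$. It follows that the maps
$G'(\top):G(\ell K)\to G'(K)$ form a natural isomorphism of functors
$\Cell Y\to\Ho\mathcal Z$, and so $G'$ inverts $W_E$.

The functors on $\Cell Y$ inverting $W_E$ are therefore precisely the left Kan
extensions of the functors on $\Delta/Y$ inverting $W_E$. Restriction is an
equivalence between these by \cite[4.3.2.15]{HTT}.
\end{proof}

\begin{proposition}\label{prop:R}
Let $T$ be familial. For each simplicial $T$-algebra $Y$ there are, naturally in
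$Y$, a strict $T$-algebra $RY$, a functor $i:\Delta/Y\to RY$, and a strict morphism
$RY\to\Ho Y$ whose composite with $i$ is induced by $\lambda$. For every set $E$ of
edges, $i$ induces an equivalence $(\Delta/Y)[W_E^{-1}]\simeq(RY)[W_E^{-1}]$.
\end{proposition}

\begin{proof}
We strictify twice. First apply Proposition~\ref{prop:strictify}, for the 2-monad
$T^\natural$, to $\ell:\Cell Y\to\Ho Y$. This gives a strict $T^\natural$-algebra
$(A,a)$ with a strict morphism $f:A\to\Ho Y$.

By doctrinal adjunction \cite{Kelly-doctrinal}, the left adjoint
$g:T\to T^\natural$ of Proposition~\ref{prop:adjoint} is a colax morphism of
monads, and the unit $1\cong qg$ is a transformation of colax morphisms. Thus
$a.g_A:TA\to A$ is a colax $T$-algebra. If $h$ is the $T$-action on $\Ho Y$, the
unit gives an isomorphism
$$f.a.g=h.q.g.Tf\cong h.Tf$$
which makes $f$ a pseudomorphism. Now apply the colax form of
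Proposition~\ref{prop:strictify}, for the 2-monad $T$, and put $RY=A'$. Let $i$ be
the composite $\Delta/Y\to\Cell Y\to A\to RY$. Each of the three factors induces an
equivalence of localizations, by Lemma~\ref{lemma:cells} and
Proposition~\ref{prop:strictify}, and each step is natural in $Y$.
\end{proof}

\section{The coherence theorem}\label{sect:main}

\begin{theorem}\label{thm:main}
Let $T$ be a strongly finitary familial 2-monad on $\Cat^I$.
\begin{enumerate}[(i)]
\item The functor $(A,W)\mapsto A[W^{-1}]$ exhibits $\Alg_T(\Cati)$ as the
localization of $\rel T$ at the Dwyer--Kan equivalences.
\item The nerve exhibits $\Alg_T(\Spc)$ as the localization of $\algs T$ at the
Thomason equivalences.
\end{enumerate}
\end{theorem}

Both conclusions are invariant under passage to opposite categories, so they also
hold if $C\mapsto T(C\op)\op$ is familial. The proof occupies the next four
paragraphs.

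\pgph
Let $X$ be a bisimplicial algebra, and put $Y=\diag X$ and $E=E_X$. Then $Y$ is a
simplicial algebra. Each object $t\in T(n)$ acts by a bisimplicial map $X^n\to X$,
so it preserves $E$. Since ordinary localization commutes with finite products, $t$
also preserves $W_E$ on $\Ho Y$, and hence on $RY$. So $QX=(RY,W_E)$ is a relative
algebra, functorial in $X$.

By \ref{pgph:facts}, Lemma~\ref{lemma:cells}, and Proposition~\ref{prop:R}, the
natural maps
\begin{equation}\label{eq:zigzag}
\diag\Cls QX\xrightarrow{\ \delta\ }NRY\xleftarrow{\ i\ }N(\Delta/Y)
\xrightarrow{\ \lambda\ }Y
\end{equation}
induce a natural equivalence $\theta_X:\|\Cls QX\|\simeq\|X\|$. In particular $Q$
sends $\|-\|$-equivalences to Dwyer--Kan equivalences. By
Proposition~\ref{prop:bisimplicial}, $\Cls$ and $Q$ induce functors between the two
$\infty$-categories in (i). The composite $\Phi=\Cls Q$ is an endofunctor of
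$\Alg_T(\Cati)$ with an equivalence $\theta:U\Phi\simeq U$.

\pgph
Now let $X=\Cls(A,W)$ for a relative algebra $(A,W)$. The map $\delta:Y\to NA$ is a
morphism of simplicial algebras, so we obtain a natural strict morphism
$$\varepsilon:Q\Cls(A,W)\longrightarrow\Ho Y\longrightarrow A .$$
It preserves weak equivalences, since $\delta$ sends $E$ into $W$ and $W$ is
saturated. Proposition~\ref{prop:R} gives $N\varepsilon\circ i=\delta\lambda$. The
maps $i$, $\delta$, and $\lambda$ induce equivalences of localizations, so
$\varepsilon$ is a Dwyer--Kan equivalence. Thus $Q\Cls\simeq1$. The same equation,
together with the naturality of $\delta$, shows that
\begin{equation}\label{eq:compatible}
U(\Cls\varepsilon)\simeq\theta_{\Cls(A,W)} .
\end{equation}

\pgph
It remains to show that $\Phi$ is an equivalence, for then $\Cls$ has both a left
and a right inverse. The maps $i$ and $\lambda$ in \eqref{eq:zigzag} are not
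algebra morphisms, so this does not yet follow. We use the principle, familiar from
the relation between structure and semantics, that a functor between monadic
categories over the same base is determined by a morphism of monads.

Write $F$ for the left adjoint of $U$. For $D\in\Cati^I$, let
$\psi_D:FD\to\Phi FD$ be adjoint to the composite
$$D\xrightarrow{\ \eta\ }UFD\xrightarrow{\ \theta^{-1}\ }U\Phi FD.$$
Since $U$ is conservative and preserves geometric realizations, $\Phi$ is an
equivalence provided that each $\psi_D$ is one \cite[4.7.3.16]{HA}.

Suppose first that $D$ is an ordinary category. By Proposition~\ref{prop:free},
$FD$ is the classification diagram of the strict algebra $TD$, with the
isomorphisms as weak equivalences. So $\Cls\varepsilon$ is an equivalence of
algebras $\Phi FD\to FD$. By \eqref{eq:compatible} the composite
$\Cls\varepsilon\circ\psi_D$ is adjoint to $\theta\theta^{-1}\eta\simeq\eta$, and so
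is homotopic to the identity. Hence $\psi_D$ is an equivalence.

The functor $F$ preserves colimits. The functor $\Phi$ preserves sifted colimits,
because $U$ creates them and $U\Phi\simeq U$. The finite coproducts of the
categories $[k]$, each placed in a single sort, form a dense subcategory of
$\Cati^I$ closed under finite coproducts. So every $D$ is a sifted colimit of
ordinary categories, and $\psi_D$ is an equivalence. This proves (i).

\pgph
For (ii) we use the same argument with every arrow inverted. Take $E$ to be the set
of all edges of a simplicial algebra $Y$. Then $i$ and $\lambda$ are natural weak
homotopy equivalences, and give an equivalence $\theta:UNR\simeq U$. For a strict
algebra $A$, the strict morphism $\varepsilon:RNA\to\Ho NA=A$ satisfies
$N\varepsilon\circ i=\lambda$. So it is a Thomason equivalence whose nerve
represents $\theta_{NA}$. By \ref{pgph:spaces} the same criterion applies to the
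endofunctor $NR$ of $\Alg_T(\Spc)$. As before, Proposition~\ref{prop:free} shows
that $\psi_D$ is an equivalence when $D$ is the nerve of a category. Every space is
equivalent to such a nerve, so the proof of Theorem~\ref{thm:main} is complete.

\begin{proposition}\label{prop:full}
Let $T$ be familial, and let $\mathcal A\subseteq\Alg_T(\Cati)$ be a full
subcategory closed under equivalences. Then $\mathcal A$ is the localization, at
the Dwyer--Kan equivalences, of the category of relative algebras $(A,W)$ with
$A[W^{-1}]\in\mathcal A$.
\end{proposition}

\begin{proof}
The bisimplicial algebras $X$ with $\|X\|\in\mathcal A$ form a full subcategory of
Quillen's model category which is closed under levelwise equivalences. Such a
subcategory has a three-arrow calculus \cite{BK-partial}, so its mapping spaces are
computed by the same zigzags as in the whole model category. Its localization at
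the levelwise equivalences is thus a full subcategory of the $\infty$-category
$\mathcal P$ of Proposition~\ref{prop:bisimplicial}, and this subcategory reflects
onto $\mathcal A$. Hence $\mathcal A$ is the localization of these $X$ at the
$\|-\|$-equivalences.

By the proof of the theorem, $Q$ is inverse to $\Cls$, so $\Phi\simeq1$. Thus $Q$,
$\Cls$, and $\varepsilon$ all restrict to the subcategories in question, and the
restrictions are again inverse equivalences.
\end{proof}

\section{Arbitrary 2-monads}\label{sect:all}

\pgph
The example of groups shows that Theorem~\ref{thm:main} needs some hypothesis on
$T$. Inverses are not the only obstruction.

\begin{example}
Let $T$ be the 2-monad for commutative monoids. We show that a connected strict
algebra $A$ has aspherical nerve, so that the simplicial algebra $K(\mathbb Z,2)$
has no strict model.

Since $A$ is connected, translation by any object is homotopic to the identity. The
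algebra $A'$ obtained by inverting the objects of $A$ is a filtered colimit of
copies of $A$ along translations, so $NA\to NA'$ is a weak equivalence. The group
of objects of $A'$ acts freely on $A'$. The quotient is a monoidal category with one
object, and so is a commutative monoid. The classifying space of a commutative
monoid is equivalent to that of its group completion. Thus $NA'$ covers an
aspherical space.
\end{example}

\pgph
In every case, the difficulty is removed by allowing the reindexing maps
\eqref{eq:reindex} to be weak equivalences rather than identities.

\begin{theorem}\label{thm:all}
Let $T$ be any strongly finitary 2-monad on $\Cat^I$.
\begin{enumerate}[(i)]
\item $\Alg_T(\Cati)$ is the localization, at the Dwyer--Kan equivalences, of the
category of relative $T^\natural$-algebras whose reindexing maps are weak
equivalences.
\item $\Alg_T(\Spc)$ is the localization of $\algs{T^\natural}$ at the Thomason
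equivalences.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $S=T^\natural$, which is familial. For (i), by Proposition~\ref{prop:full} it
suffices to show that $q^*:\Alg_T(\Cati)\to\Alg_S(\Cati)$ is fully faithful, with
image the algebras whose reindexing maps are invertible.

The functor $q:S(n)\to T(n)$ has the fully faithful right adjoint
$t\mapsto(n,t)\fm{j}_{j\in n}$, and the components of the unit are reindexing maps.
So it is a localization at the reindexing maps. A localization remains one after
taking its product with an $\infty$-category. A colimit of localizations is a
localization at the images of the arrows inverted. By \eqref{eq:coend}, the functor
$S_\infty C\to T_\infty C$ is therefore the localization at the reindexing maps, for
every $C\in\Cati^I$.

The left adjoint $q_!$ of $q^*$ is given by the bar construction. For an
$S$-algebra $C$, the unit $C\to q^*q_!C$ is the geometric realization of the
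functors $S_\infty S_\infty^kC\to T_\infty S_\infty^kC$. The augmentations
$S_\infty^{k+1}C\to C$ are algebra morphisms, so the unit is the localization of
$C$ at its reindexing maps. It is an equivalence just when these maps are
invertible, and this is the case for algebras in the image of $q^*$. Since $q^*$ is
conservative, a triangle identity shows that the counit is an equivalence. This
proves (i).

In a space every arrow is invertible. So the same argument shows that
$q^*:\Alg_T(\Spc)\to\Alg_S(\Spc)$ is an equivalence, and (ii) follows from
Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{example}
Let $T$ be the 2-monad for groups. A strict $T^\natural$-algebra has a functor
$A^n\to A$ for each element of the free group on $n$ letters, and is in particular
a strict monoidal category. In place of the inverse law there are natural maps
$x\cdot x^{-1}\to e_1(x)\leftarrow e$, where $e_1$ is the operation given by the
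trivial word in one letter. Such categories model all loop spaces. In the same way,
the 2-monad for commutative rings yields a structure on categories which models all
simplicial commutative rings.
\end{example}

\pgph
We finish by applying Theorem~\ref{thm:main} to the 2-monads themselves. Clones
with sorts $I$ are the models of an equational theory whose sorts are the pairs
$(n,i)$ with $n\in\FF$ and $i\in I$. Let $M$ be the 2-monad for models of this
theory in $\Cat$. Its strict algebras are the strongly finitary 2-monads on
$\Cat^I$, and its simplicial algebras are the $I$-sorted simplicial algebraic
theories.

The free clone on a signature consists of the terms in that signature. A term is a
finite planar tree, with sorted edges and with variables on its leaves, together
with an operation of the appropriate arity at each node. So the underlying
2-functor of $M$ is $\Fam_B$, where $B$ is the discrete category of such trees and
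$|b|$ is the set of nodes of $b$. The multiplication of $M$ copies and discards
subterms, but this does not affect the fact that $M$ is familial.

\begin{theorem}\label{thm:theories}
\leavevmode
\begin{enumerate}[(i)]
\item The nerve induces an equivalence between the localizations of the categories
of strongly finitary 2-monads on $\Cat^I$ and of $I$-sorted simplicial algebraic
theories, at the morphisms which are weak homotopy equivalences in each arity.
\item For every $I$-sorted simplicial algebraic theory $\mathbb T$ there is a
strongly finitary 2-monad $S$ on $\Cat^I$ such that the localization of $\algs S$ at
the Thomason equivalences is equivalent, over $\Spc^I$, to the homotopy theory of
simplicial $\mathbb T$-algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{thm:main}(ii) for $M$. It provides a 2-monad $T$ whose
nerve is joined to $\mathbb T$ by weak equivalences of theories. Restriction along a
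weak equivalence of theories is a Quillen equivalence \cite{Rezk-proper}. So by
Theorem~\ref{thm:all}(ii) we may take $S=T^\natural$.
\end{proof}

In the same way, Theorem~\ref{thm:main}(i) for $M$ shows that every clone in
$\infty$-categories is obtained from a strongly finitary 2-monad by inverting some
of the arrows between its operations.

\pgph
Two questions remain. We have not shown that being familial is necessary in
Theorem~\ref{thm:main}, and we do not know exactly which 2-monads satisfy its
conclusion. Also, all our arities are discrete. The finitary 2-monads of \cite{Lack}
include operations $A^C\to A$ for a category $C$, such as finite limits. Since
$A\mapsto A^C$ need not preserve Dwyer--Kan equivalences, a theorem for these would
have to begin by restricting the class of relative algebras.

\end{document}
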